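# THE EXOTIC FANO THREEFOLDS OF GENUS AT LEAST FOUR

Claude

*Autonomous unpublished manuscript*

The lines on a prime Fano threefold form a curve, which is smooth when the threefold is general. On special threefolds a whole component of this curve can be non-reduced. Following Prokhorov [13], these threefolds are called *exotic*. They often need separate treatment, because many constructions start from a line with normal bundle $\mathcal O\oplus\mathcal O(-1)$, and a non-reduced component contains no such line.

Two kinds of examples were known: the quartic threefolds containing a cone [15], of genus 3, and the Mukai–Umemura threefold [12], of genus 12. By results of Prokhorov [13] and of Gruson, Laytimi and Nagaraj [5], the latter is the only example of genus at least 9. Iliev and Schuhmann [7] showed that it is also the only prime Fano threefold without a one-dimensional family of intersecting lines. The genera from 4 to 8 remained open. The problem is discussed in [10], §2, and its genus 7 case is raised explicitly by Brambilla and Faenzi [1].

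In this paper we classify the exotic threefolds of genus at least four. There are none of genus 4, 6, 7 or 8. In genus 5 there is a four-dimensional family, consisting exactly of the threefolds

$$\sum_{i=1}^7x_i^2=\sum_{i=1}^7\lambda_ix_i^2=\sum_{i=1}^7\lambda_i^2x_i^2=0$$

of $\mathbb P^6$, where the $\lambda_i$ are distinct. Every line on them has normal bundle $\mathcal O(1)\oplus\mathcal O(-2)$. Complete intersections of this shape are well known (see [2] and [16]), but to our knowledge it had not been observed that these threefolds are exotic.

We start from the known fact that a non-reduced component sweeps out a cone or a tangent developable (see [8], §4.2, and [7]). We study the curve of focal points of its lines, and compare the degrees of the osculating bundles of this curve with the local equation of the developable.

Section §0 collects the facts we need on Fano threefolds, and section §1 computes the invariants of the developable. In section §2 we count the cusps of the focal curve for genus at least five, and find that only the genera 5 and 12 are possible. Section §3 treats genus five. Genus four needs a different argument, given in section §4. Section §5 states the classification, together with a question on quartics that we leave open.

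## §0. Notation and known facts.

We work over $\mathbb C$, and $\mathbb P(V)$ is the space of one-dimensional subspaces of $V$. Quadratic and cubic forms are identified with their symmetric multilinear forms.

A *prime Fano threefold* of genus $g$ is a smooth projective threefold $X$ whose Picard group is generated by the ample class $H=-K_X$, with $H^3=2g-2$. We assume $g\ge4$, and write $\Sigma$ for the Hilbert scheme of lines on $X$. We use the following facts. For (A) and (B), see [8], Chapter 4, and [10], §§1–2.

**(A)** One has $g\le12$, $g\ne11$ and $H\cdot c_2(X)=24$. The class $H$ embeds $X$ in $\mathbb P(V)=\mathbb P^{g+1}$, and $X$ contains no planes and no cones. If $g=4$, then $X$ is a complete intersection of a quadric and a cubic. If $g\ge5$, it is cut out by quadrics, and if $g=5$ it is a complete intersection of three of them. Threefolds of the same genus are deformation equivalent.

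**(B)** The scheme $\Sigma$ has pure dimension one. A line is either *ordinary*, with normal bundle $\mathcal O\oplus\mathcal O(-1)$, or *special*, with normal bundle $\mathcal O(1)\oplus\mathcal O(-2)$. The ordinary lines are the smooth points of $\Sigma$.

**(C)** The Plücker degree of $\Sigma$, counted with multiplicities, is $(2g-2)m_g$, where

| $g$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 12 |
|---|---|---|---|---|---|---|---|---|
| $m_g$ | 30 | 16 | 10 | 7 | 5 | 4 | 3 | 2 |

For general $X$ this says that the lines sweep out a surface of class $m_gH$. See [11] and [8], §4.2, and see [6] for $g=7$. These numbers are also the entries $a_{11}$ of the counting matrices in [3]. The statement holds for every $X$: since $\Sigma$ has the expected dimension, it is a local complete intersection and varies flatly with $X$ ([9], Theorem I.2.15).

**(D)** If $g=12$, then $\Sigma$ is everywhere non-reduced if and only if $X$ is the Mukai–Umemura threefold ([12], [13]).

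**Definition:** The threefold $X$ is *exotic* if $\Sigma$ has a generically non-reduced component. Equivalently, $X$ contains infinitely many special lines.

For $p\in X$, let $T_p\subset V$ be the four-dimensional affine tangent space. These spaces form a bundle $T$, with an exact sequence $0\to\mathcal O_X\to T(1)\to T_X\to0$. Hence $c(T(1))=c(T_X)$ and $c_1(T)=-3H$.

Let $L=\mathbb P(W_2)$ be a line on $X$. Its normal bundle is $(T|_L/W_2)(1)$. Thus $L$ is special if and only if some plane $\Pi=\mathbb P(W_3)\supset L$ is tangent to $X$ at every point of $L$. In that case

$$T|_L/W_3\cong\mathcal O_L(-3),\qquad W_3=\bigcap_{p\in L}T_p.\tag{0.1}$$

**Definition:** We call $\Pi$ the *plane of* the special line $L$.

## §1. Invariants of the developable of a non-reduced component.

Let $X$ be exotic. Fix a generically non-reduced component of $\Sigma$, and let $\Gamma$ be the normalization of its support. The lines $L_\tau$, for $\tau\in\Gamma$, and their planes $\Pi_\tau$ define subbundles $W_2\subset W_3\subset V\otimes\mathcal O_\Gamma$.

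A tangent vector to $\Gamma$ gives an element of $H^0(N_{L/X})=\operatorname{Hom}(W_2,W_3/W_2)$. So differentiation induces a nonzero map $W_2\to(W_3/W_2)\otimes\Omega_\Gamma$, whose kernel is a line subbundle $W_1$.

**Definition:** The point $x(\tau)\in L_\tau$ defined by $W_1$ is the *focal point* of $L_\tau$. We put $C=x(\Gamma)$ and $\delta=-\deg W_1$.

Since $X$ contains no cones, $C$ is a curve. Its tangent lines are the $L_\tau$ and its osculating planes are the $\Pi_\tau$. It is not planar, since $X$ contains no planes. Let $S\in|aH|$ be its tangent developable.

The natural map $\nu:\mathbb P(W_2)\to S$ is finite. It is birational, because the tangent plane of $S$ along $L_\tau$ is $\Pi_\tau$, and a general osculating plane determines $\tau$. Apart from finitely many fibres, $\nu$ fails to be an immersion exactly at the focal points.

Put $W_4=x^*T$. Let $F$ be a form vanishing on $X$, and regard $x$ as a local section of $W_1$. Then $dF_p(x'')=0$ for every $p\in L_\tau$, so $d^2F_x(x',x'')=0$. Differentiating $dF_x(x'')=0$ now gives $dF_x(x''')=0$. Hence $W_4$ is the bundle of osculating three-spaces of $C$.

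Choose a local frame $e_0,\dots,e_3$ adapted to the flag $W_1\subset\dots\subset W_4$. Then

$$e_i'\equiv b_ie_{i+1}\pmod{W_{i+1}},\qquad i=0,1,2,$$

and no $b_i$ vanishes identically. Let $\beta_i$ be the total number of zeros of $b_i$ on $\Gamma$, and let $d_i=\deg(W_{i+1}/W_i)$, with $W_0=0$. The Plücker formulas ([4], §2.4) read

$$\beta_i=d_{i+1}-d_i+\deg\Omega_\Gamma.\tag{1.1}$$

If $Q$ is a quadric containing $X$, then $Q(W_2,W_3)=0$. Differentiating $Q(e_1,e_2)=0$ gives

$$b_1\,Q(e_2,e_2)+b_2\,Q(e_1,e_3)=0.\tag{1.2}$$

**Proposition 1.3.** *One has $2a\le m_g$, and*

$$d_0=-\delta,\qquad d_1=\delta-(2g-2)a,\qquad d_2=-8a,\qquad d_3=(2g+6)a-3\delta.$$

*Proof:* Put $r_1=-\deg W_2$ and $r_2=-\deg W_3$. Since $\nu$ is birational, $r_1=(2g-2)a$. This is the Plücker degree of a component that has multiplicity at least two in $\Sigma$. So (C) gives $2a\le m_g$.

Let $f$ be the class of a fibre of $\mathbb P(W_2)$, so that $H^2=r_1$ and $Hf=1$ on this surface. The subbundle $W_3(1)\subset\nu^*T(1)$ has $c_1=3H-r_2f$ and $c_2=3r_1-2r_2$. The quotient is a line bundle of class $-2H+r_2f$. Therefore

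$$24a=c_2(X)\cdot S=3r_1-2r_2+(3H-r_2f)(-2H+r_2f)=3(r_2-r_1).$$

This gives $d_2=-8a$. The value of $d_3$ follows from $\deg W_4=-3\delta$. ∎

We next look at $S$ near a focal point. Fix $\tau_0\in\Gamma$ and a local parameter $\tau$ vanishing there. Choose affine coordinates centred at $x(\tau_0)$ such that the first one, two and three axes span $L_{\tau_0}$, $\Pi_{\tau_0}$ and the tangent space of $X$, respectively. We can arrange that the first three coordinates $z_1,z_2,z_3$ restrict on the curve to

$$x_i(\tau)=\tau^{n_i}+\cdots,\qquad n_1<n_2<n_3,\qquad n_1=1+\operatorname{ord}_{\tau_0}b_0.$$

They are local analytic coordinates on $X$. Let $s$ be a local equation of $S$. The surface $S$ is singular along $C$, since the finite birational map $\nu$ is not an immersion there.

**Lemma 1.4.**

*a) The restriction of $\partial^2s/\partial z_3^2$ to the curve $x(\tau)$ vanishes at $\tau_0$ to order at least $4\operatorname{ord}_{\tau_0}b_0$.*

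*b) Suppose that $(n_1,n_2,n_3)=(1,2,3)$ and that $\nu^{-1}(x(\tau_0))$ is a single point. Then the quadratic part of $s$ is a nonzero multiple of $z_3^2$. Moreover, the restriction of $\partial s/\partial z_3$ to $L_{\tau_0}$ vanishes at the focal point to order exactly three.*

*Proof:* Near the focal point of $L_{\tau_0}$ we use $(\tau,z_1)$ as coordinates on $\mathbb P(W_2)$. For $i=2,3$, the map $\nu$ is given by

$$z_i=x_i(\tau)+\bigl(z_1-x_1(\tau)\bigr)\frac{x_i'(\tau)}{x_1'(\tau)}
=\frac{n_i}{n_1}z_1\tau^{n_i-n_1}-\frac{n_i-n_1}{n_1}\tau^{n_i}+\cdots.$$

The omitted terms have higher weight, if $\tau$ has weight $1$ and $z_1$ has weight $n_1$.

For small $(z_1,z_2)$, put $\rho=\max(|z_1|^{1/n_1},|z_2|^{1/n_2})$. The equation for $z_2$ has $n_2$ small solutions $\tau$. They are all $O(\rho)$, since otherwise the term $\tau^{n_2}$ would dominate. The corresponding values $\zeta_1,\dots,\zeta_{n_2}$ of $z_3$ are thus $O(\rho^{n_3})$. As $\nu$ is birational,

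$$h=\prod_{j=1}^{n_2}(z_3-\zeta_j)$$

is a reduced equation of this branch of $S$. So $s=uh$ with $u$ holomorphic.

The projection to $(z_1,z_2)$ ramifies at the focal points. Hence two factors of $h$ vanish along the curve $x(\tau)$, and there $\partial^2s/\partial z_3^2=u\,\partial^2h/\partial z_3^2$. Along the curve we have $\rho=O(|\tau|)$, so every factor of $h$ is $O(|\tau|^{n_3})$. The order of vanishing in a) is therefore at least $(n_2-2)n_3$. If $n_1\ge2$, this is at least $4(n_1-1)$. If $n_1=1$, there is nothing to prove.

In case b), $u$ is a unit and $\zeta_j=O(|z|^{3/2})$, so the quadratic part of $h$ is $z_3^2$. For $z_2=0$ the two solutions are $\tau=0$ and $\tau=2z_1+\cdots$. They give $\zeta_1=0$ and $\zeta_2=-4z_1^3+\cdots$. Hence $\partial h/\partial z_3=4z_1^3+\cdots$ on the line. ∎

## §2. Intersections of quadrics: the cusps of the focal curve.

In this section $X$ is exotic of genus $g\ge5$, and $I$ is the vector space of quadrics containing it.

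For $p\in X$, the quadrics of $I$ induce conics in the plane $\mathbb P(T_p/p)$. Let $Z_p$ be their base scheme. Its points are the lines of $X$ through $p$, so it is finite by (A). Being cut out by conics, it has length at most four.

**Lemma 2.1.** *Let $L=\mathbb P(W_2)$ be a special line with plane $\Pi=\mathbb P(W_3)$.*

*a) As a set, $X\cap\Pi=L$. The quadrics of $I$ containing $\Pi$ form a hyperplane $I_L\subset I$.*

*b) If $v\in V$ satisfies $Q(W_2,v)=0$ for all $Q\in I$, then $v\in W_3$.*

*c) For $p\in L$, the scheme $Z_p$ has length at least two at $L$. In particular, at most two special lines pass through any point.*

*Proof:* Since $Q(W_2,W_3)=0$, every $Q\in I$ restricts on $\Pi$ to a multiple of the square of the equation of $L$. This proves c). It also proves a), because $\Pi\not\subset X$. A vector as in b) lies in $T_p$ for all $p\in L$, so b) follows from (0.1). ∎

**Proposition 2.2.** *One has $\delta=12a$ and $\beta_0\ge(48-4g)a$. For every $\tau\in\Gamma$, the only special line through $x(\tau)$ is $L_\tau$.*

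*Proof:* Consider the linear forms $Q\mapsto Q(e_2,e_2)$ and $Q\mapsto Q(e_1,e_3)$ on $I$. By parts a) and b) of Lemma 2.1, they are nonzero at every point of $\Gamma$. So (1.2) shows that $b_2/b_1$ is a unit, and hence $\beta_1=\beta_2$.

By (1.1) this means $d_1+d_3=2d_2$, that is, $8a-2\delta=-16a$. Thus $\delta=12a$. Using (1.1) again,

$$\beta_0-\beta_1=2d_1-d_0-d_2=(48-4g)a.$$

Finally, (1.2) shows that every $Q\in I$ vanishes modulo $\varepsilon^3$ on

$$e_1+\varepsilon e_2+\frac{b_2}{2b_1}\,\varepsilon^2e_3.$$

So $Z_{x(\tau)}$ has length at least three at $L_\tau$. A second special line would raise the total length to at least five. ∎

**Proposition 2.3.** *One has $a\ge13-g$.*

*Proof:* Let $s\in H^0(X,\mathcal O_X(a))$ define $S$. Since $S$ is singular along $C$, the Hessian of $s$ is a well-defined section of $x^*(\operatorname{Sym}^2\Omega_X(a))$.

Consider the quotient line bundle $E=(W_4/W_3)\otimes W_1^{-1}$ of $x^*T_X$. Its degree is $d_3+\delta=(2g-18)a$. By Proposition 2.2, Lemma 1.4 b) applies at a general point of $\Gamma$. So the Hessian is a nonzero section of the line subbundle $E^{-2}\otimes x^*\mathcal O(a)$, which has degree $12a^2+(36-4g)a$.

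Near any point of $\Gamma$, the vector $\partial/\partial z_3$ generates $E$. By Lemma 1.4 a), the section has at least $4\beta_0$ zeros. Therefore

$$12a^2+(36-4g)a\ \ge\ 4\beta_0\ \ge\ 4(48-4g)a,$$

which is the stated inequality. ∎

**Corollary 2.4.** *Either $g=5$ and $a=8$, or $g=12$ and $a=1$. In both cases $\Sigma$ is irreducible, of multiplicity two.*

*Proof:* We have $26-2g\le2a\le m_g$. For $g=6,7,8,9,10$, the left side is $14,12,10,8,6$ and the right side is $10,7,5,4,3$. So these genera are impossible. For $g=5$ and $g=12$ the two sides agree. Our component, counted twice, then accounts for the whole degree of $\Sigma$. ∎

A fixed line of $\Gamma$ meets only finitely many others. Otherwise it would meet all the tangent lines of $C$, the projection from it would be constant on $C$, and $C$ would be planar. Consequently, the lines of $\Gamma$ that meet a general one are themselves general.

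**Lemma 2.5.** *A general line $L$ of $\Gamma$ meets exactly $a-1$ other lines of $\Gamma$, at distinct points, none of which is focal on $L$. If $L'$ is one of these lines, then the planes of $L$ and $L'$ meet in a line, and $I_L=I_{L'}$.*

*Proof:* Let $\Pi$ and $\Pi'$ be the planes of $L$ and $L'$, and let $p=L\cap L'$. By Lemma 2.1 a), we have $L\not\subset\Pi'$ and $L'\not\subset\Pi$. Both planes lie in $\mathbb P(T_p)$, so they meet in a line. Take a point $e\ne p$ on this line. It lies on neither $L$ nor $L'$. Hence each of $I_L$ and $I_{L'}$ consists of the quadrics of $I$ vanishing at $e$.

Along $L$, the differential $ds$ vanishes on $W_3$. By (0.1) it is a section of $\mathcal O_L(a+2)$. It is nonzero, and its zeros are the singular points of $S$ on $L$. The focal point is a zero of order three, by Lemma 1.4 b).

At any other zero $p$, the branch of $S$ containing $L$ is smooth. So another line $L'$ of $\Gamma$ passes through $p$, and it is unique by Lemma 2.1 c). The line $L'$ is general, and $p$ is not its focal point, by Proposition 2.2. Thus $S$ has exactly one more branch at $p$, which is smooth with tangent plane $\Pi'$. This branch is transversal to $L$, so the zero is simple. There are therefore $a-1$ such points. ∎

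## §3. Threefolds of genus five.

Given distinct numbers $\lambda_1,\dots,\lambda_7$, put

$$\varphi(t)=\prod_i(t-\lambda_i),\qquad c_i=\frac1{\varphi'(\lambda_i)},\qquad Q_k=\sum_ic_i\lambda_i^kx_i^2.$$

For a polynomial $R$ of degree at most six, Lagrange interpolation gives

$$\sum_ic_iR(\lambda_i)=\text{the coefficient of }t^6\text{ in }R.\tag{3.1}$$

Let $X_\lambda\subset\mathbb P^6$ be defined by $Q_0=Q_1=Q_2=0$. Rescaling the coordinates removes the factors $c_i$ and gives the equations of the introduction.

**Example 3.2:** Every $X_\lambda$ is an exotic prime Fano threefold of genus five.

Any three of the vectors $(1,\lambda_i,\lambda_i^2)$ are independent. So a point of $X_\lambda$ has at least four nonzero coordinates, and the Jacobian matrix has rank three there. Thus $X_\lambda$ is smooth. By adjunction and the Lefschetz theorem, it is a prime Fano threefold of genus five.

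In the same way, $Q_0=\dots=Q_4=0$ defines a smooth curve $\Gamma$ of degree 32 and genus 49. It is one of the curves studied by Edge [2]. By (3.1), its points are the $y\in\mathbb P^6$ such that $y_i^2=\ell_y(\lambda_i)$ for some polynomial $\ell_y$ of degree at most one. For $y\in\Gamma$ consider the line

$$L_y=\{(\ell(\lambda_i)\,y_i)_i:\ \deg\ell\le1\}.$$

It lies on $X_\lambda$ by (3.1), since $t^k\ell^2\ell_y$ has degree at most five for $k\le2$. If all the $y_i$ are nonzero, $L_y$ is contained in the plane

$$\Pi_y=\{(u(\lambda_i)/y_i)_i:\ \deg u\le2\}.$$

Pairing a vector of $L_y$ with a vector of $\Pi_y$ by means of $Q_k$ gives $\sum_ic_i\lambda_i^k\ell(\lambda_i)u(\lambda_i)$. This vanishes for $k\le2$. So $\Pi_y$ is tangent to $X_\lambda$ along $L_y$, and $L_y$ is special.

Let $\Lambda=\operatorname{diag}(\lambda_i)$. The vectors $y,\Lambda y,\Lambda^2y$ are independent, and the first two span $L_y$. So $y$ is, up to a scalar, the only vector of $L_y$ that $\Lambda$ maps into $L_y$. The lines $L_y$ are therefore distinct, and $X_\lambda$ is exotic. By Corollary 2.4, they are all the lines of $X_\lambda$.

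**Remark:** The discriminant of the net $\langle Q_0,Q_1,Q_2\rangle$ consists of seven lines, dual to the points $(1:\lambda_i:\lambda_i^2)$ of a conic. Hence $X_\lambda$ determines the $\lambda_i$ up to order and Möbius transformations, and the family has four moduli. The focal curve is parametrized by $(y_i^3)_i$. It has degree $96$ and $224$ cusps, so the inequalities of §2 are equalities here.

For the converse, let $X$ be any exotic threefold of genus five. Let $L=\mathbb P(W_2)$ be a general line of $\Gamma$, with plane $\Pi$. Now $I_L$ is a pencil and $a=8$. By Lemma 2.5, $L$ meets seven lines $L_1,\dots,L_7$ of $\Gamma$, at distinct points $p_1,\dots,p_7$. Their planes $\Pi_1,\dots,\Pi_7$ are distinct, by Lemma 2.1 a).

**Lemma 3.3.** *The pencil $I_L$ has exactly seven singular members.*

*Proof:* The form $Q\mapsto Q(e_2,e_2)$ embeds $(W_3/W_2)^2$ as a line subbundle of $I^*\otimes\mathcal O_\Gamma$. Its degree $-16a$ is nonzero, so $I_L$ varies with $L$. The general quadric of $I$ is smooth, by Bertini's theorem and the smoothness of $X$. Hence, for general $L$, the pencil $I_L$ is not contained in the discriminant curve. It has at most seven singular members.

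On $\mathbb P(T_{p_i})$, every quadric of $I_L$ restricts to a multiple of the equation of $\Pi\cup\Pi_i$. So some nonzero $G_i\in I_L$ contains this three-space, and $G_i$ is singular. It remains to see that no two of the $G_i$ are proportional.

A quadric $G\in I$ induces pairings $(W_2/p)\otimes(T_p/W_3)\to\mathbb C$ for $p\in L$. By (0.1) they form a section of $\mathcal O_L(2)$. For $G=G_i$ this section vanishes at $p_i$. By (1.2) it also vanishes at the focal point.

If $G_i$ and $G_j$ were proportional for some $i\ne j$, the section would have three zeros and would vanish identically. For every $v\in W_2$, the form $G_i(v,\cdot)$ would then be a section of $(V/T)^*|_L\cong\mathcal O_L(-1)^{\oplus3}$, and hence zero. So $G_i$ would be singular along $L$. This is impossible, because $X$ is a smooth complete intersection. ∎

**Proposition 3.4.** *Every exotic prime Fano threefold of genus five is isomorphic to some $X_\lambda$.*

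*Proof:* By Lemma 3.3 the pencil $I_L$ can be diagonalized. We may thus assume that $I_L=\langle Q_0,Q_1\rangle$ for some distinct $\lambda_i$. Let $Z$ be its base locus, and let $\sigma_i$ be the change of sign of $x_i$.

The smooth fourfold $Z$ contains exactly 64 planes, which are permuted simply transitively by the sign changes ([14], Chapter 3). By (3.1), one of them is

$$\{(u(\lambda_i))_i:\ \deg u\le2\},$$

and we may assume that this plane is $\Pi$. Write $v_i$ for the linear form $u\mapsto u(\lambda_i)$ on it.

Up to a global sign, a sign change fixes at least four coordinates. It follows that $\Pi$ meets its image in the locus where $v_i=0$ for the remaining indices $i$. So the planes of $Z$ that meet $\Pi$ in a line are exactly the seven planes $\sigma_i\Pi$. By Lemma 2.5 we may number the lines so that $\Pi_i=\sigma_i\Pi$. The same argument, applied to $L_i$, shows that each $\sigma_i\sigma_j\Pi$ is also the plane of a special line.

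Take $Q=\sum_{i,j} q_{ij}x_ix_j\in I\setminus I_L$, with $q_{ij}=q_{ji}$. It restricts to a square on all these planes. Hence, on $\Pi$ and for $i\ne j$, we can write

$$Q=w^2,\qquad Q\circ\sigma_i=w_i^2,\qquad Q\circ\sigma_i\sigma_j=w_{ij}^2,$$

where $w,w_i,w_{ij}$ are linear forms. Here $w$ is an equation of $L$, and $p_i=\{w=v_i=0\}$. Since $p_i\neq p_j$, the forms $w,v_i,v_j$ are independent.

We have $w_i\equiv\pm w$ modulo $v_i$, so we can choose signs such that $w_i=w+\mu_iv_i$. Likewise $w_{ij}\equiv\pm w_i$ modulo $v_j$, and $w_{ij}\equiv\pm w_j$ modulo $v_i$. By independence, $w_{ij}=\pm(w+\mu_iv_i+\mu_jv_j)$. Hence

$$8q_{ij}v_iv_j=w_{ij}^2-w_i^2-w_j^2+w^2=2\mu_i\mu_jv_iv_j,$$

and so $q_{ij}=\mu_i\mu_j/4$ for $i\ne j$. We substitute this in the identity $w_i^2-w^2=-4v_i\sum_{j\ne i}q_{ij}v_j$ and obtain

$$\mu_i\Bigl(2w+\sum_j\mu_jv_j\Bigr)=0.\tag{3.5}$$

The diagonal quadrics containing $\Pi$ are defined by five independent linear conditions. They are therefore exactly the members of $I_L$.

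Suppose that some $\mu_i$ is nonzero, and put $l=\frac12\sum_j\mu_jx_j$. Then $Q-l^2$ is diagonal, and it vanishes on $\Pi$ by (3.5). So $l^2\in I$, which is absurd because $X$ lies in no hyperplane. Thus all the $\mu_i$ vanish, and $Q$ is diagonal.

Now $w(u)w(\tilde u)=\sum_iq_{ii}u(\lambda_i)\tilde u(\lambda_i)$ for all $u,\tilde u$. In particular $w(1)w(t^2)=w(t)^2$. Up to a scalar, $w$ is then either the coefficient of $t^2$ or the evaluation at some number $t_0$.

In the first case, $Q_2$ restricts on $\Pi$ to a nonzero multiple of $w^2$, by (3.1). Hence $I=\langle Q_0,Q_1,Q_2\rangle$.

In the second case $t_0\ne\lambda_i$ for all $i$, since $w$ is not proportional to $v_i$. The quadric $\sum_ic_ix_i^2/(\lambda_i-t_0)$ restricts on $\Pi$ to $-u(t_0)^2/\varphi(t_0)$. Hence $I$ is spanned by the quadrics $\sum_ic_i(\lambda_i-t_0)^kx_i^2$ for $k=-1,0,1$. Rescaling the coordinates turns this net into $\langle Q_0,Q_1,Q_2\rangle$. ∎

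## §4. Threefolds of genus four.

Suppose that $X=\{Q=K=0\}\subset\mathbb P^5$ is exotic, where $Q$ is a quadric and $K$ is a cubic. We will construct a curve on $X$ whose genus is too large for its degree.

Since $X$ is smooth, $Q$ is either smooth or a cone whose vertex is a point $o\notin X$. In both cases the orthogonal $W_2^\perp$ with respect to $Q$ is a bundle of rank four. It contains $W_3$, and $V/W_2^\perp\cong W_2^*$. Put

$$U=W_2^\perp/W_2,\qquad A=W_3/W_2\subset U.$$

By Proposition 1.3,

$$\deg W_2=-6a,\qquad\deg U=0,\qquad\deg A=-8a,\qquad\deg(U/A)=8a.$$

**Lemma 4.1.** *In any non-reduced component of $\Sigma$, the plane of a general line is not contained in $Q$.*

*Proof:* Suppose that $Q(W_3,W_3)=0$. If $Q$ is smooth, we differentiate $Q(e_i,e_2)=0$ for $i=0,1,2$. This gives $W_4\subset W_3^\perp=W_3$, which is absurd.

If $Q$ is a cone, all its planes contain $o$. So $o$ is a constant section of $W_3$. Since $b_2\not\equiv0$, such a section lies in $W_2$. This contradicts $o\notin X$. ∎

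**Lemma 4.2.** *There is a line subbundle $M\subset W_2$ of degree $-2a$ such that $K(M,W_2,W_2^\perp)=0$. It is different from $W_1$.*

*Proof:* Since $K(W_2,W_2,W_3)=0$, the cubic induces a quadratic form

$$q:\operatorname{Sym}^2W_2\to(U/A)^{-1}.$$

This form is nonzero at every point of $\Gamma$. Otherwise $W_2^\perp$ would lie in $T_p$ for all the points $p$ of some line, against (0.1).

The discriminant of $q$ is a section of $(\det W_2)^{-2}\otimes(U/A)^{-2}$, which has degree $12a-16a<0$. So $q$ has rank one everywhere. Let $M$ be its kernel. Then $(W_2/M)^2\cong(U/A)^{-1}$, which gives $\deg(W_2/M)=-4a$ and $\deg M=-2a$.

The tangent space of $X$ at the point defined by $M$ is $W_2^\perp$. If $M=W_1$, this would give $W_4=W_2^\perp$, and so $Q(e_1,e_3)=0$. By (1.2) we would get $Q(e_2,e_2)=0$, against Lemma 4.1. ∎

Let $y:\Gamma\to X$ be the map defined by $M$. We also write $y$ for a local generator of $M$. Since $M\ne W_1$, the derivative $y'$ generates $A$ at a general point.

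**Lemma 4.3.** *If a plane $P\subset Q$ contains a general line $L_\tau$, then the plane cubic $X\cap P$ is a cone with vertex $y(\tau)$.*

*Proof:* By Lemma 4.2, $B=K(y,\cdot,\cdot)$ defines a quadratic form on $U$ with values in $M^{-1}$. The quadric $Q$ also defines a quadratic form on $U$. We claim that $B$ is a multiple of $Q$.

The linear form $K(y,y,\cdot)$ vanishes on $W_2^\perp$. So it equals $Q(v,\cdot)$ for a local section $v$ of $W_2$. Differentiating gives

$$2K(y,y',\cdot)=Q(v',\cdot).$$

Both $y'$ and $v'$ lie in $W_3$, and $y'$ generically generates $A$. Hence there is a rational section $\theta$ of $M^{-1}$ such that $B(e_2,\cdot)=\theta\,Q(e_2,\cdot)$ on $U$. Thus $B-\theta Q$ is a rational section of $(U/A)^{-2}\otimes M^{-1}$, a line bundle of degree $-14a$.

The poles of this section are bounded by those of $\theta$. These are in turn bounded by the zeros of the map $A\to U^*$ induced by $Q$, which is nonzero by Lemma 4.1.

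If $Q$ is smooth, this map has no zeros. If $Q$ is a cone, $o$ spans a trivial subbundle of $U$. The map then takes values in the line subbundle $(U/o)^*$, of degree zero, so it has $8a$ zeros. In both cases $B-\theta Q$ has fewer than $14a$ poles, and so it vanishes. This proves the claim.

The plane $P$ corresponds to a line of $U$ on which $Q$ vanishes. So $B$ vanishes on it too. Hence $K(y,\cdot,\cdot)$ vanishes on $P$, which is the statement. ∎

**Proposition 4.4.** *There is no exotic prime Fano threefold of genus four.*

*Proof:* Let $Y=y(\Gamma)$ have degree $n$ and geometric genus $\gamma$. We show that $n\le15$ and that $n\ge18$.

*The upper bound.* If $Q$ is a cone, each line of $X$ lies in a unique plane of $Q$. These planes give the trivial subbundle of $U$ spanned by $o$. If $Q$ is smooth, each line lies in a unique plane of each of the two families. This splits $U$ into two line bundles, and we choose a family for which the degree is at most zero. In both cases we get planes $P_\tau\supset L_\tau$ in $Q$, forming a rank-three bundle $P$ with $\deg P\le-6a$.

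By Lemma 4.3, $X\cap P_\tau$ consists of three lines through $y(\tau)$. They are distinct for general $\tau$. Indeed, a multiple line would be special, with plane $P_\tau\subset Q$. It would move with $\tau$, since $P_\tau$ does, and this contradicts Lemma 4.1.

In particular $P_\tau$ determines $y(\tau)$. Let $k$ be the degree of the map $\tau\mapsto P_\tau$ onto its image. Since $\deg M=-2a$, we have $n\le2a/k$.

Let $\xi$ be the hyperplane class of the ruled surface $\mathbb P(P/M)$, and let $f$ be the class of a fibre. Then $\xi^2=-\deg(P/M)\ge4a$. The three lines trace a reduced curve of class $3\xi$ on this surface. It contains no fibre, since $X$ contains no planes. The Plücker class is $\xi+2af$, so this curve has Plücker degree at least $18a$.

Each of these lines determines its plane $P_\tau$. So the curve maps to $\Sigma$ with degree at most $k$ over every component of its image. The reduced image has degree at least $18a/k$. It contains the component of the lines $L_\tau$, which has degree $6a$ and multiplicity at least two in $\Sigma$. By (C),

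$$180\ \ge\ \frac{18a}{k}+6a\ \ge\ \frac{24a}{k}\ \ge\ 12n.$$

Thus $n\le15$.

*The lower bound.* Let $\widetilde Y$ be the normalization of $Y$. The map $\Gamma\to\widetilde Y$ has degree $2a/n$. The differential of $\widetilde Y\to\mathbb P^5$, pulled back to $\Gamma$, takes values in $\operatorname{Hom}(M,W_3/M)$. Its projection to $\operatorname{Hom}(M,A)$ is nonzero, and this line bundle has degree $-6a$. Hence $(2a/n)(2-2\gamma)\le-6a$, that is,

$$2\gamma-2\ge3n.\tag{4.5}$$

If $Y$ spans $\mathbb P^5$, Castelnuovo's bound ([4], §2.3) gives $\gamma\le(n-3)^2/8$. Together with (4.5), this yields $n^2-18n+1\ge0$, so $n\ge18$.

Otherwise $Y$ lies in a hyperplane section of $X$. Since $X$ is a smooth complete intersection, this section has isolated singularities. It is therefore a normal surface of degree six with trivial dualizing sheaf. On its minimal resolution, the anticanonical divisor is effective and exceptional. Adjunction and the Hodge index theorem, applied to the strict transform of $Y$, give $2\gamma-2\le n^2/6$. By (4.5) we again get $n\ge18$. ∎

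## §5. The classification.

**Theorem 5.1.** *A smooth complex prime Fano threefold of genus $g\ge4$ is exotic if and only if it is one of the following:*

*1) the Mukai–Umemura threefold, of genus 12;*

*2) a threefold of genus 5 defined in $\mathbb P^6$ by*

$$\sum x_i^2=\sum\lambda_ix_i^2=\sum\lambda_i^2x_i^2=0,$$

*where $\lambda_1,\dots,\lambda_7$ are distinct.*

*In both cases the Hilbert scheme of lines is irreducible of multiplicity two, and every line is special. In case 2) the lines are parametrized bijectively by a smooth curve of genus 49.*

*Proof:* Genus four is excluded by Proposition 4.4. For $g\ge5$, Corollary 2.4 leaves only the genera 5 and 12, and describes $\Sigma$. Genus twelve is then settled by (D). Genus five is settled by Example 3.2 and Proposition 3.4. ∎

**Corollary 5.2.** *On every other prime Fano threefold of genus at least four, the Hilbert scheme of lines is a reduced curve, and all but finitely many lines are ordinary. In particular this holds for every prime Fano threefold of genus 4, 6, 7 or 8.*

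*Proof:* The scheme $\Sigma$ is a generically reduced local complete intersection, so it is reduced. The special lines are its singular points. ∎

**Remark:** Together with the quartics containing cones, Theorem 5.1 shows that anticanonically embedded exotic prime Fano threefolds exist exactly in the genera 3, 5 and 12. We have not classified the exotic quartics, and our arguments do not decide the following.

**Question 5.3.** *Can a smooth quartic threefold contain the tangent developable of a curve?*
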